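\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\Ga}{\Gamma}
\newcommand{\T}{\mathscr T}
\newcommand{\LL}{\mathscr L}
\newcommand{\OO}{\mathscr O}
\newcommand{\Z}{\mathscr Z}
\newcommand{\mBM}{m_{\rm BM}}
\newcommand{\bX}{\partial_\infty X}
\newcommand{\flow}[1]{{\tt g}^{#1}}
\newcommand{\ii}{\mathrm i}
\newcommand{\kk}{\mathsf k}
\newcommand{\dd}{\mathsf d}
\newcommand{\BB}{\mathsf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

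\title{Effective equidistribution of divergent geodesics\\
in variable negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finite volume orbifolds of pinched negative curvature that have a
parabolic gap and a bounded derivative of the curvature. We give a two-term
expansion for the sum of the Lebesgue measures along the divergent geodesics of
complexity at most $T$, and an error term for their number. In every dimension
and for every pinching, the relative error is $O(e^{-A\sqrt T})$ for all $A>0$.
It is exponentially small for surfaces, under strict $1/4$-pinching, and in the
locally symmetric case.\footnote{{\bf Keywords:} equidistribution, counting,
divergent geodesic, error term, transfer operator, negative curvature.
{\bf AMS codes:} 37D40, 37C30, 53C22, 37D25.}
\end{abstract}

\section{Introduction}

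Let $X$ be a complete simply connected Riemannian manifold of dimension at least
$2$, with sectional curvature in $[-b^2,-1]$. Let $\Ga$ be a discrete group of
isometries of $X$ such that the orbifold $M=\Ga\backslash X$ is noncompact and
has finite volume. A geodesic of $M$ is {\it divergent} if it runs from a cusp
to a cusp. Parkkonen, Paulin and Sayous \cite[Theo.~1.1]{PPS} counted these
geodesics by their complexity $T$, and proved that they equidistribute towards
the Bowen-Margulis measure when this measure is finite. Their error terms
require $M$ to be locally symmetric, and the one for equidistribution is
$O(1/T)$. Here we obtain error terms without local symmetry, and we identify the
term of order $1/T$.

The results of \cite{PPS} rest on the counting and equidistribution of common
perpendiculars \cite{PP1,PP2}. For the modular surface, see also \cite{DS}; an
arithmetic ancestor of our two-term expansion is Porter's formula \cite{Por} for
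the mean length of Euclid's algorithm. For {\it compact} manifolds of variable
curvature, exponential mixing and exponential error terms are known for surfaces
\cite{Dol,PS}, under pinching conditions \cite{GLP,St1}, and when there is a
Pesin set with exponentially small tails \cite{St2}. With cusps, Li and Pan
\cite{LP} proved exponential mixing in constant curvature, and Bonthonneau
\cite{Bon} used Dirichlet series over divergent geodesics to study scattering
resonances. We know of no earlier error term for the problems below when $M$ is
not locally symmetric.

We keep the notation of \cite{PPS}. Fix horoball neighbourhoods, with disjoint
interiors, of the ends $e\in\End(M)$. For a nonempty $\T\subset\End(M)^2$, let
$\Div_\T(M)$ be the set of oriented divergent geodesics whose pair of ends is in
$\T$. Each one is counted with multiplicity the inverse of the order of the
stabiliser of an oriented lift. The {\it complexity} $\tau(\ell)$ is the length
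of $\ell$ between its first exit from the initial cusp neighbourhood and its
last entry into the terminal one. (The finitely many geodesics of complexity $0$
do not affect our statements.) The arclength measure along $\ell$ in $T^1M$ is
$\Leb_\ell$. We write $(\flow t)$ for the geodesic flow, $\mBM$ for the
Bowen-Margulis measure, $\delta$ for the critical exponent of $\Ga$, and
$\|\sigma_e\|$ for the mass of the skinning measure of the cusp $e$. Put
$\|\sigma_\T\|=\sum_{(e_-,e_+)\in\T}\|\sigma_{e_-}\|\,\|\sigma_{e_+}\|$. We make
two assumptions.
\begin{itemize}
\item[(H1)] The covariant derivative of the curvature tensor is bounded.
\item[(H2)] ({\it Parabolic gap}) The critical exponent of each cusp subgroup is
less than $\delta$.
\end{itemize}
By \cite{DOP}, (H2) implies that $\mBM$ is finite, so that $\delta$ is the
topological entropy $h_M$.

\medskip\noindent{\bf Examples.} Both assumptions hold if $M$ is locally
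symmetric outside a compact set, with any negatively curved metric inside.
Indeed the cusp subgroups are then of divergence type, which gives (H2) by
\cite{DOP}. Assumption (H2) also holds whenever $b<2$, see Section
\ref{sec:back}.

\begin{theo}\label{main}
Assume {\rm(H1)} and {\rm(H2)}. There is a flow-invariant linear form
$\Theta_\T$ on the compactly supported H\"older functions on $T^1M$ with the
following properties.

\smallskip\noindent
{\rm(1)} Let $A>0$, $\beta\in\;]0,1]$, and let $\mathscr C\subset T^1M$ be
compact. For all $T\ge1$ and all $\beta$-H\"older $\Phi$ supported in
$\mathscr C$, we have $\Theta_\T(\Phi)=O_{\beta,\mathscr C}(\|\Phi\|_\beta)$ and
\[
\frac{\delta\,\|\mBM\|}{\|\sigma_\T\|\,T\,e^{\delta T}}
\sum_{\substack{\ell\in\Div_\T(M)\\ \tau(\ell)\le T}}\Leb_\ell(\Phi)
=\frac{\mBM(\Phi)}{\|\mBM\|}+\frac{\Theta_\T(\Phi)}{T}
+O_{A,\beta,\mathscr C}\big(\|\Phi\|_\beta\,e^{-A\sqrt T}\big).
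\]
{\rm(2)} For every $A>0$,
\[
\card\{\ell\in\Div_\T(M):\tau(\ell)\le T\}
=\frac{\|\sigma_\T\|}{\delta\,\|\mBM\|}\,e^{\delta T}
\Big(1+O_A\big(e^{-A\sqrt T}\big)\Big).
\]
{\rm(3)} If $\dim M=2$, or $b<2$, or $M$ is locally symmetric, then
$e^{-A\sqrt T}$ can be replaced in {\rm(1)} and {\rm(2)} by $e^{-\kappa T}$, for
some $\kappa>0$ depending only on $M$ and $\beta$.

\smallskip\noindent
{\rm(4)} The form $\Theta_\T$ is not a multiple of $\mBM$.
\end{theo}

Thus the rate $1/T$ of \cite{PPS} holds for all these orbifolds. By (4), it is
optimal, whatever normalisation is used. The theorem contains both error terms
of \cite[Theo.~1.1]{PPS}, and assumes no rate of mixing. It says nothing new
when (H1) or (H2) fails, and we do not know whether (3) holds for every
pinching.

In Section \ref{sec:div}, we express the relevant Dirichlet series through one
linear form on $\bX$ for each cusp. In Section \ref{sec:transfer}, we continue
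these forms meromorphically, using transfer operators built from a partition of
unity instead of a coding. Their high frequency behaviour is governed by an
oscillatory integral whose phase is the Gromov product. We estimate cross-ratios
in Section \ref{sec:jacobi} and this integral in Section \ref{sec:osc}, and we
conclude in Section \ref{sec:proof}.

The cancellation mechanism of Section \ref{sec:osc} is Dolgopyat's \cite{Dol},
in the two-tree form introduced by Dyatlov and Jin \cite{DJ}. Measuring
non-integrability by the slowest Lyapunov direction on a Pesin set is an idea of
Stoyanov \cite{St2}. Cancelling only at recurrent times goes back to
\cite{St2,TZ,LP}.

\section{Background on negative curvature}\label{sec:back}

Unless stated otherwise, the constants $C$ and those implicit in $O$ and
$\asymp$ depend only on $M$, on the choices made in this section, and on the
H\"older exponent.

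Let $\Par_e\subset\bX$ be the orbit of parabolic points associated with an end
$e$. The cusp neighbourhoods lift to horoballs $H_x$, for
$x\in\Par=\bigcup_e\Par_e$, with disjoint interiors. Fix $o\in X$ outside them,
with trivial stabiliser, and $r_0\geq 1$ such that every point outside the open
horoballs is within $r_0$ of $\Ga o$. Put $|z|=d(o,z)$, $|g|=|go|$ and
$\hgt(x)=d(o,H_x)$.

Let $\rho(z,z')=e^{-(z|z')_o}$, where $(\cdot|\cdot)_o$ is the Gromov product.
This function is continuous on $(X\cup\bX)^2$ and satisfies the triangle
inequality there \cite[Theo.~5.1]{NS}. On $\bX$ it is the visual distance. The
Busemann function of $y\in\bX$ vanishing at $o$ is $z\mapsto|z|+2\ln\rho(z,y)$.
Hence for $g\in\Ga$ and $y,y'\in\bX$,
\begin{equation}\label{conf}
\rho(gy,gy')=\frac{e^{-|g|}\,\rho(y,y')}{\rho(g^{-1}o,y)\,\rho(g^{-1}o,y')},
\qquad \rho(go,gy)\,\rho(g^{-1}o,y)=e^{-|g|}.
\end{equation}
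The number $|g|+\ln\rho(go,y)$ is nonnegative and lies between
$d(go,[o,y[)-C$ and $d(go,[o,y[)$. We define the shadows
$\OO(g,r)=\{y\in\bX:\rho(go,y)\le e^{r-|g|}\}$. For fixed $r$ and each integer
$k$, a point belongs to $O_r(1)$ shadows $\OO(g,r)$ with $k\le|g|<k+1$.

Let $y_t$ be the point of $[o,y[$ at distance $t$ from $o$. Let $c_{x,y}$ be the
geodesic line from $x$ to $y$, closest to $o$ at time $0$. Let $\mu$ be the
Patterson-Sullivan probability measure seen from $o$. It has full support and no
atom \cite{DOP}. The measure $\mBM$ is mixing and invariant under $v\mapsto-v$.
It is induced by the measure $\rho(x,y)^{-2\delta}d\mu(x)\,d\mu(y)\,dt$ on the
vectors $\dot c_{x,y}(t)$. We use the following standard facts, of which the
last is the shadow lemma (see \cite{Rob}).
\begin{itemize}
\item[(F1)] A geodesic passing at bounded distance from two points $c(t_1)$ and
$c(t_2)$ of a geodesic $c$ passes within $O(e^{t_1-t}+e^{t-t_2})$ of $c(t)$, for
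$t_1\le t\le t_2$.
\item[(F2)] We have $\rho(y,y')=O(e^{-t})$ if and only if $d(y_t,y'_t)=O(1)$. If
$\rho(x,y)$ is bounded below, then $c_{x,y}(-t)$ and $c_{x,y}(t)$ are at bounded
distance from $x_t$ and $y_t$ for $t\geq0$.
\item[(F3)] We have $\mu(\OO(g,r))\asymp_re^{-\delta|g|}$ for $r>0$, and
$\card\{g:|g|\le t\}=O(e^{\delta t})$. If $d(y_t,\Ga o)\le D$ and
$\frac18\le r\le2$, then $\mu(B(y,re^{-t}))\asymp_De^{-\delta t}$.
\end{itemize}

Let $\mathscr P_r$ be the set of $g\in\Ga$ such that some $H_x$ is within $r$ of
both $o$ and $go$. It is a finite union of cosets of cusp subgroups. By (H2),
there is $\epsilon_0\in\;]0,\delta[$ such that
\begin{equation}\label{gap}
\card\{g\in\mathscr P_r:|g|\le t\}=O_r\big(e^{(\delta-\epsilon_0)t}\big).
\end{equation}
We also need the equidistribution of the parabolic points, which is
\cite[Coro.~12]{PP1} for a point and a cusp neighbourhood (see also
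\cite[\S3]{PP2}). For every continuous $\phi$ on $\bX$,
\begin{equation}\label{equi}
\lim_{t\to\infty}e^{-\delta t}\sum_{x\in\Par_e,\ \hgt(x)\le t}\phi(x)
=\frac{\|\sigma_e\|}{\delta\,\|\mBM\|}\,\mu(\phi).
\end{equation}

Let us recall why $b<2$ implies (H2) (compare \cite{DPPS}). Let $N=\dim M-1$.
Off a countable set, every point of the $N$-sphere $\bX$ lies in infinitely many
shadows $\OO(g,r_0)$. So $\delta$ is at least the Hausdorff dimension of $\bX$,
which is at least $N$. On the other hand, flowing for a time $t/2$ towards $x$
sends $\partial H_x\cap B(o,t)$ to a set of bounded diameter in a horosphere,
with Jacobian at least $e^{-Nbt/2}$. So the cusp subgroups have critical
exponent at most $Nb/2<N$.

\section{Divergent geodesics and Dirichlet series}\label{sec:div}

Fix $\beta\in\;]0,1]$ and put $\alpha=\beta/2$. Let $C^\alpha$ be the space of
$\alpha$-H\"older functions on $(\bX,\rho)$, with norm
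$\|\cdot\|_\alpha=\|\cdot\|_\infty+[\,\cdot\,]_\alpha$. For $\Re s>\delta$,
define a linear form on $C^\alpha$ by
\[
\langle E_e(s),\phi\rangle=\sum_{x\in\Par_e}e^{-s\hgt(x)}\phi(x).
\]
A $\beta$-H\"older function of two variables is $\alpha$-H\"older in one
variable with values in $C^\alpha$. So two bounded forms $E,E'$ on $C^\alpha$
define a form $E\otimes E'$ on $C^\beta(\bX\times\bX)$, of norm
$O(\|E\|\,\|E'\|)$. Consider the series
\[
\Z(s,\Phi)=\sum_{\ell\in\Div_\T(M)}e^{-s\tau(\ell)}\Leb_\ell(\Phi),
\qquad \Z(s)=\sum_{\ell\in\Div_\T(M)}e^{-s\tau(\ell)}.
\]

Let $\Phi$ be $\beta$-H\"older and supported in $\mathscr C$. Using a Lipschitz
partition of unity, write its lift as $\sum_{g\in\Ga}\widetilde\Phi\circ g$,
where $\widetilde\Phi$ is supported in a fixed compact subset of $T^1X$ and
$\|\widetilde\Phi\|_\beta=O_{\mathscr C}(\|\Phi\|_\beta)$. Put
$\widehat\Phi(x,y)=\int\widetilde\Phi(\dot c_{x,y}(t))\,dt$. This function
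vanishes near the diagonal. By (F1) and (F2), the lines $c_{x,y}$ and
$c_{x',y'}$ are $O(\rho(x,x')+\rho(y,y'))$-close on compact sets after a time
shift, and so are their tangent vectors. Hence
$\|\widehat\Phi\|_\beta=O_{\mathscr C}(\|\Phi\|_\beta)$.

For each end $e$, fix $x_e\in\Par_e$. Choose a Lipschitz function $\chi_e\geq0$
with compact support in $\bX\smallsetminus\{x_e\}$, whose translates by the
stabiliser of $x_e$ add up to $1$. The definition of the skinning measures reads
\begin{equation}\label{skin}
\|\sigma_e\|=e^{-\delta\hgt(x_e)}\int\chi_e\,\rho(x_e,\cdot)^{-2\delta}\,d\mu .
\end{equation}

\begin{lemm}\label{fact}
For $\Re s>\delta$, with sums over $(e_-,e_+)\in\T$, we have
\begin{align*}
\Z(s,\Phi)&=\sum\big\langle E_{e_-}(s)\otimes E_{e_+}(s),\,
\widehat\Phi\,\rho^{-2s}\big\rangle,\\
\Z(s)&=\sum e^{-s\hgt(x_{e_-})}\big\langle E_{e_+}(s),\,
\chi_{e_-}\,\rho(x_{e_-},\cdot)^{-2s}\big\rangle.
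\end{align*}
\end{lemm}

\begin{proof}
The divergent geodesics from $e_-$ to $e_+$ are the $\Ga$-orbits of the pairs of
distinct points $(x,y)\in\Par_{e_-}\times\Par_{e_+}$. By the formula for the
Busemann functions, their complexity is $\hgt(x)+\hgt(y)+2\ln\rho(x,y)$. Now
unfold the sums, over $\Ga$ in the first case and over the stabiliser of
$x_{e_-}$ in the second. The stabilisers of the pairs account for the
multiplicities.
\end{proof}

\section{Transfer operators}\label{sec:transfer}

We cut $\bX$ according to the first return of a ray near $\Ga o$ after time $R$.
Put $c_*=e^{-r_0-1}$ and $\OO_g=\OO(g,r_0+1)$.

\begin{lemm}\label{part}
For every $R\ge1$, there are a set $G_R\subset\{g:|g|\ge R\}$ and functions
$p_g:\bX\to[0,1]$, for $g\in G_R$, with the following properties, uniformly in
$R$.

\noindent{\rm(a)} The function $p_g$ vanishes outside $\OO_g$. The function
$q_g=p_g\circ g$ is $O(1)$-Lipschitz and vanishes where
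$\rho(g^{-1}o,\cdot)\le c_*$.

\noindent{\rm(b)} The function $p_\infty=1-\sum p_g$ has values in $[0,1]$ and
vanishes outside the finite set $\{x\in\Par:\hgt(x)\le R+r_0\}$.

\noindent{\rm(c)} For $l\ge0$, we have
$\card\{g\in G_R:|g|\le R+l\}=O(e^{\delta R+(\delta-\epsilon_0)l})$.
\end{lemm}

\begin{proof}
Let $f_g(y)=\max\{0,\min\{1,\,r_0+1-|g|-\ln\rho(go,y)\}\}$. This function is
$e^{|g|}$-Lipschitz and vanishes outside $\OO_g$. It equals $1$ if $[o,y[$
passes within $r_0$ of $go$. Enumerate $\{g:|g|\ge R\}$ by nondecreasing $|g|$,
and put
\[
p_g=f_g\prod_{g'<g}(1-f_{g'}),\qquad G_R=\{g:p_g\not\equiv0\}.
\]
Then $p_\infty=\prod(1-f_g)$.

(a) The vanishing of $q_g$ follows from \eqref{conf}. Also by \eqref{conf}, $g$
is $O(e^{-|g|})$-Lipschitz on $\{\rho(g^{-1}o,\cdot)\ge c_*/2\}$. For $y,y'$ in
this set, the bounded overlap of the shadows gives
\[
|q_g(y)-q_g(y')|\le\sum_{g'\le g}|f_{g'}(gy)-f_{g'}(gy')|
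\le C\sum_{k\le|g|}e^{k-|g|}\rho(y,y')\le C\rho(y,y').
\]
For any other pair, either both values vanish or $\rho(y,y')\ge c_*/2$.

(b) If $t\ge R+r_0$ and $y_t$ is in no open horoball, then $f_{g'}(y)=1$ for
some $g'$ with $R\le|g'|\le t+r_0$. So if $p_\infty(y)\ne0$, the ray $[o,y[$
stays in one horoball from time $R+r_0$ on.

(c) Suppose that $p_g(y)\ne0$ and $|g|>R+2r_0$. By the same remark, the ray lies
in one horoball $H$ during $[R+r_0,|g|-r_0[$. It enters $H$ within $r_0$ of some
$\gamma o$, and $go$ is at bounded distance from $y_{|g|}$, hence from $H$. Thus
$g=\gamma g'$ with $g'\in\mathscr P_r$ for a fixed $r$, with $|\gamma|\le R+2r_0$
and $|\gamma|+|g'|\le|g|+C$. By (F3) and \eqref{gap}, the number of such $g$
with $|g|\le R+l$ is at most
$C\sum_{k\le R+2r_0}e^{\delta k}e^{(\delta-\epsilon_0)(R+l-k)}$. The remaining
$g$ number $O(e^{\delta R})$.
\end{proof}

Let $\mathscr S=\{\delta-\frac12\min\{\epsilon_0,\alpha\}<\Re s<\delta+2\}$. By
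(c), for $s\in\mathscr S$ and $l\geq0$,
\begin{equation}\label{tail}
\sum_{g\in G_R,\ |g|\ge R+l}e^{-|g|\Re s}\le
C\,e^{(\delta-\Re s)R}\,e^{-\epsilon_0l/2}.
\end{equation}
Define the transfer operator, which depends on $R$, by
\[
\LL_s\phi(y)=\sum_{g\in G_R}e^{-s|g|}\,\rho(g^{-1}o,y)^{-2s}\,q_g(y)\,\phi(gy).
\]
By (a), \eqref{conf} and \eqref{tail}, the map $s\mapsto\LL_s$ is holomorphic
from $\mathscr S$ to the bounded operators on $C^\alpha$, and
\begin{equation}\label{LY}
\begin{aligned}
\|\LL_s\phi\|_\infty&\le Ce^{(\delta-\Re s)R}\,\|\phi\|_\infty,\\
[\LL_s\phi]_\alpha&\le Ce^{(\delta-\Re s)R}
\big(|s|\,\|\phi\|_\infty+e^{-\alpha R}[\phi]_\alpha\big).
\end{aligned}
\end{equation}
For $y\in\Par$, we have $\hgt(gy)=\hgt(y)+|g|+2\ln\rho(g^{-1}o,y)$. Writing
$\phi=p_\infty\phi+\sum p_g\phi$, we obtain for $\Re s>\delta$ the renewal
equation
\begin{equation}\label{renew}
E_e(s)=P_e(s)+E_e(s)\circ\LL_s,
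\end{equation}
where $\langle P_e(s),\phi\rangle=\sum_{x\in\Par_e}p_\infty(x)e^{-s\hgt(x)}\phi(x)$
is a finite sum.

\begin{prop}\label{mero}
The function $E_e$ extends meromorphically to $\mathscr S$, with values in the
dual of $C^\alpha$. Its only pole with $\Re s\ge\delta$ is $\delta$. This pole
is simple, with residue $\frac{\|\sigma_e\|}{\|\mBM\|}\mu$. Equation
\eqref{renew} holds on $\mathscr S$ for every $R$.
\end{prop}

\begin{proof}
Fix $R$ so large that the coefficient of $[\phi]_\alpha$ in \eqref{LY} is at
most $\frac12$ on $\mathscr S$, and that $\|\LL_{\delta+1}\|<1$. The unit ball
of $C^\alpha$ is compact for the uniform norm. So by Hennion's theorem
\cite{Hen}, the essential spectral radius of $\LL_s$ is at most $\frac12$. Thus
$1-\LL_s$ is a holomorphic family of Fredholm operators, invertible at one
point. Its inverse is therefore meromorphic, and so is
$E_e(s)=P_e(s)\circ(1-\LL_s)^{-1}$.

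By \eqref{equi} and partial summation, for each $\phi$ and for bounded $\Im s$,
\[
\langle E_e(s),\phi\rangle-\frac{\|\sigma_e\|\,\mu(\phi)}{\|\mBM\|\,(s-\delta)}
=o\Big(\frac1{\Re s-\delta}\Big)\qquad\text{as }\Re s\to\delta^+ .
\]
So the left hand side has no pole on the line $\Re s=\delta$. The last claim
follows by analytic continuation.
\end{proof}

\section{Jacobi fields and cross-ratios}\label{sec:jacobi}

Along the geodesic $c$ defined by $v\in T^1X$, in a parallel frame of
$\dot c^\perp$, the Jacobi equation is $J''=QJ$ with $Q$ symmetric and
$1\le Q\le b^2$. The stable fields satisfy $J'=UJ$ with $U$ symmetric and
$-b\le U\le-1$. For $t\le t'$, let $S(t,t')$ be the map $J(t)\mapsto J(t')$ on
stable fields, and let $a(t,t')=a_v(t,t')$ be its norm. We have
\begin{equation}\label{pinch}
e^{-b(t'-t)}|w|\le|S(t,t')w|\le e^{-(t'-t)}|w| .
\end{equation}
Hence enlarging the interval $[t,t']$ by a length $u$ multiplies $a(t,t')$ by a
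factor in $[e^{-bu},e^{-u}]$.

Let $Y$ be the matrix solution with $Y(0)=0$ and $Y'(0)=1$, and let
$V=Y'Y^{-1}$, so that $\coth t\le V(t)\le b\coth bt$. For $p=c(0)$ and $q=c(L)$,
let $\BB(p,q)=\nabla_p\nabla_qd$ be the mixed Hessian of the distance, a
bilinear form on $T_pX\times T_qX$. It vanishes on the tangent directions, and
its matrix on the normal ones is $-Y(L)^{-1}$. The constancy of the Wronskian
gives
\begin{equation}\label{wron}
Y(L)^{-1}=S(0,L)^{\rm T}\,(V(L)-U(L)).
\end{equation}
So $\|\BB(p,q)\|\asymp a(0,L)$ for $L\ge1$. As $d$ is symmetric, this implies
$a_{-v}(-t',-t)\asymp a_v(t,t')$.

Fix $\nu\in\;]0,1[$, with $\nu\ge b-1$ if $b<2$. We measure the failure of $a$
to be multiplicative by the $\Ga$-invariant function
\[
\kk(v)=\sup_{0\le t_1\le t_2\le t_3}\;
e^{-\nu t_2}\,\frac{a_v(t_1,t_2)\,a_v(t_2,t_3)}{a_v(t_1,t_3)} .
\]
Note that $\kk(\flow uv)\le e^u\,\kk(v)$ for $u\ge0$.

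\begin{lemm}\label{osel}
The function $\kk$ is finite $\mBM$-almost everywhere. It is bounded in the
three cases of Theorem \ref{main} {\rm(3)}.
\end{lemm}

\begin{proof}
If $\dim M=2$ or $M$ is locally symmetric, then $a$ is multiplicative. If $b<2$,
then by \eqref{pinch} the quotient defining $\kk$ is at most
$e^{(b-1)(t_2-t_1)}\leq e^{\nu t_2}$.

In general, we apply the Oseledets theorem with tempered constants (see
\cite{BP}) to the cocycle $S$. The vectors with nontrivial stabiliser form a
null set by ergodicity, and we ignore them. Let $\chi$ be the top exponent and
let $\epsilon\le\nu/8$ be small. Almost everywhere, there are an invariant
splitting $v^\perp=\mathsf E\oplus\mathsf E'$ and a number $\Gamma_v\ge1$ with
$\Gamma_{\flow tv}\le e^{\epsilon|t|}\Gamma_v$, such that both projections have
norm at most $\Gamma_v$ and, for $t\ge0$ and unit vectors $w\in\mathsf E$,
$w'\in\mathsf E'$,
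\[
\Gamma_v^{-1}e^{(\chi-\epsilon)t}\le|S(0,t)w|\le\Gamma_ve^{(\chi+\epsilon)t},
\qquad |S(0,t)w'|\le\Gamma_ve^{(\chi-\epsilon)t}.
\]
Let $C_k$ be this number at $\flow{t_k}v$, and let $a'$ be the norm of
$S(t_2,t_3)$ restricted to $\mathsf E$. Then
\[
a(t_2,t_3)\le2C_2^3\,a',\quad
a(t_1,t_2)\le2C_1^2e^{(\chi+\epsilon)(t_2-t_1)},\quad
a(t_1,t_3)\ge C_1^{-1}e^{(\chi-\epsilon)(t_2-t_1)}a'.
\]
The quotient is thus at most $4\Gamma_v^6e^{8\epsilon t_2}$.
\end{proof}

The next lemma is the only place where (H1) is used.

\begin{lemm}\label{harn}
Let $p=c(0)$ and $q=c(L)$ with $L\ge2$. Assume that $\kk(\dot c(0))\le K$ and
$\kk(-\dot c(L))\le K$. If $r$ is small enough in terms of $K$, then for all
$p'\in B(p,r)$ and $q'\in B(q,r)$,
\[
\|\BB(p',q')-\BB(p,q)\|\le CKr\,\|\BB(p,q)\|,
\]
where tangent spaces are identified by parallel transport along $[p,p']$ and
$[q,q']$.
\end{lemm}

\begin{proof}
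Put $\varepsilon(t)=e^{-\min\{t,L-t\}}$. The two assumptions, the second after
time reversal, give
\begin{equation}\label{quasi}
a(0,t')\,a(t',t)\le CK\,\varepsilon(t')^{-\nu}\,a(0,t)
\qquad(0\le t'\le t\le L).
\end{equation}

Let $p_u,q_u$, for $0\le u\le1$, run along $[p,p']$ and $[q,q']$ at constant
speed. Let $c_u$ be the unit speed geodesic through $p_u$ and $q_u$,
parametrised so that $c_0=c$ and the Jacobi field $J=\partial_uc_u$ is normal.
The points $p_u,q_u$ have parameters $O(r)$ and $L+O(r)$, and $|J|\le r$ there.
By comparison, $|J|+|J'|=O(r\varepsilon)$ on $[0,L]$. Take orthonormal frames of
$\dot c_u^\perp$ that are parallel along each $c_u$, and parallel for the normal
connection along $u\mapsto c_u(L/2)$. Integrating the curvature from $L/2$ to
$t$ shows that their covariant derivatives in $u$ are $O(r\varepsilon(t))$. By
(H1), the curvature matrix $\widetilde Q$ of $c_1$ therefore satisfies
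$\|\widetilde Q-Q\|=O(r\varepsilon)$ on $[0,L]$.

Redefine $\widetilde Q$ to be $Q$ outside $[0,L]$, and mark with a tilde the
objects associated with the equation $J''=\widetilde QJ$. Formulas \eqref{pinch}
and \eqref{wron} remain valid for them. Differentiating Wronskians gives
\begin{align*}
\widetilde U(t)-U(t)&=-\int_t^LS(t,t')^{\rm T}(\widetilde Q-Q)(t')\,
\widetilde S(t,t')\,dt',\\
\widetilde V(L)-V(L)&=\int_0^L\big(Y(t)Y(L)^{-1}\big)^{\rm T}
(\widetilde Q-Q)(t)\,\widetilde Y(t)\widetilde Y(L)^{-1}\,dt .
\end{align*}
The outer factors have norm at most $e^{-(t'-t)}$ in the first integral and
$e^{-(L-t)}$ in the second. So $\|\widetilde U-U\|=O(r\varepsilon)$ on $[0,L]$,
and $\|\widetilde V(L)-V(L)\|=O(r)$.

Let $\mathsf m=\max_{0\le t\le L}\|\widetilde S(0,t)\|/a(0,t)$. By Duhamel's
formula and \eqref{quasi},
\begin{align*}
\|\widetilde S(0,t)-S(0,t)\|
&=\Big\|\int_0^tS(t',t)(\widetilde U-U)(t')\widetilde S(0,t')\,dt'\Big\|\\
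&\le CKr\,\mathsf m\,a(0,t)\int_0^L\varepsilon^{1-\nu}
\le CKr\,\mathsf m\,a(0,t).
\end{align*}
For small $r$, this gives $\mathsf m\le2$. Then \eqref{wron} gives
$\|\widetilde Y(L)^{-1}-Y(L)^{-1}\|\le CKr\,a(0,L)$. It remains to move the two
endpoints by $O(r)$ along $c_1$, and to pass from the frames to parallel
transport. Each of these operations changes the matrix by $O(r)$ times its norm.
\end{proof}

Let $m\ge3$ be a parameter. By \cite[Theo.~2.1]{KRS}, there is a nested sequence
of finite Borel partitions of $\bX$, indexed by the {\it generations} $i\geq0$,
such that every {\it cell} $I$ of generation $i$ has a centre $x_I$ with
\[
B(x_I,\tfrac14e^{-mi})\subset I\subset B(x_I,2e^{-mi}).
\]
The {\it children} of $I$ are the cells of the next generation contained in $I$.
A pair of cells $(I,J)$ is {\it separated} if $\rho\ge c_*/4$ on $I\times J$.
The cross-ratio is
\[
\Delta(x_1,x_2,y_1,y_2)=2\ln
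\frac{\rho(x_1,y_1)\,\rho(x_2,y_2)}{\rho(x_1,y_2)\,\rho(x_2,y_1)} .
\]
For points of $X$, it equals $d(x_1,y_1)+d(x_2,y_2)-d(x_1,y_2)-d(x_2,y_1)$. When
$[x_1,x_2]$ and $[y_1,y_2]$ are disjoint, this is the double integral of $\BB$
along these two segments.

Put $\theta=e^{-m}$. For a separated pair of generations $(i,j)$, let
$\omega(I,J)$ be the supremum of $|\Delta|$ on $I^2\times J^2$, and let
\[
\Omega(I,J)=\sup\;\theta^{-(i'-i)-(j'-j)}\,\omega(I',J'),
\]
where the supremum is over all cells $I'\subset I$, $J'\subset J$ of generations
$i'\ge i$, $j'\ge j$. By construction, $\omega\le\Omega$, and {\it replacing $I$
or $J$ by a child multiplies $\Omega$ by at most $\theta$.}

\begin{lemm}\label{rect}
For every $K\ge1$, there are $t_0,K_1\ge1$, independent of $m$, with the
following property. Let $(I,J)$ be separated, of generations $i,j$ with
$mi,mj\ge t_0+1$. Assume that for some $(x,y)\in I\times J$, the vector
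$v=\dot c_{x,y}(0)$ satisfies
\[
\kk(\flow{t_0-mi}v)\le K\qquad\text{and}\qquad\kk(-\flow{mj-t_0}v)\le K .
\]
Then $a=a_v(-mi,mj)$ satisfies
$K_1^{-1}a\le\omega(I,J)\le\Omega(I,J)\le K_1a$.
\end{lemm}

\begin{proof}
Fix $r$ so small that Lemma \ref{harn} holds with $CKr\le\frac14$. Let
$c=c_{x,y}$, $p=c(t_0-mi)$ and $q=c(mj-t_0)$. By (F1), we can choose $t_0$ so
that every geodesic passing within the bounded distances met below of $c(-mi)$
and $c(mj)$ passes within $r/2$ of $p$ and $q$. These distances do not depend on
$K$, $t_0$ or $m$. We have $\|\BB(p,q)\|\asymp_{t_0}a$.

{\it Upper bound.} Let $I'\subset I$ and $J'\subset J$ have generations $i',j'$,
and let $x_1,x_2\in I'$ and $y_1,y_2\in J'$. Let $p_1,q_2$ be the points of
$c_{x_1,y_2}$, and $p_2,q_1$ those of $c_{x_2,y_1}$, at times $-mi'$ and $mj'$.
The triangle inequality gives
\[
\Delta(x_1,x_2,y_1,y_2)\le\Delta(p_1,p_2,q_1,q_2).
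\]
By (F2), the segments $[p_1,p_2]$ and $[q_1,q_2]$ have bounded length. If
$p'',q''$ lie on them, then by convexity $[p'',q'']$ passes at bounded distance
from $c(-mi)$ and $c(mj)$. It thus contains points $p',q'$ within $r$ of $p,q$.
By \eqref{pinch}, \eqref{wron} and Lemma \ref{harn},
\[
\|\BB(p'',q'')\|\le C\theta^{(i'-i)+(j'-j)}\|\BB(p',q')\|
\le C\theta^{(i'-i)+(j'-j)}\|\BB(p,q)\| .
\]
Integrating, and using the antisymmetry of $\Delta$ in $x_1,x_2$, we get
$\Omega(I,J)\le C\|\BB(p,q)\|$.

{\it Lower bound.} Let $p_1,q_1$ be points of the line $]x_I,x_J[$ within $r/2$
of $p,q$. Choose unit vectors at $p$ and $q$ on which $\BB(p,q)$ takes the value
$\|\BB(p,q)\|$. Transport them to $p_1,q_1$, and follow them for a time
$r'\le r/2$ to obtain $p_2,q_2$. If $r$ was chosen small enough, Lemma
\ref{harn} gives
\[
\Delta(p_1,p_2,q_1,q_2)\ge\tfrac12\,r'^2\,\|\BB(p,q)\| .
\]
Let $]x_2,y_2[$ be the line through $p_2$ and $q_2$. Its tangent vectors at
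these points are $O(r')$-close to those of $]x_I,x_J[$ at $p_1,q_1$. As the
curvature is at least $-b^2$, the two lines stay within distance $1$ for a
further time $b^{-1}\ln(1/r')-C$ on both sides. By (F2), we can fix $r'$ in
terms of $r$ and $t_0$ so that $\rho(x_2,x_I)<\frac14e^{-mi}$ and
$\rho(y_2,x_J)<\frac14e^{-mj}$. Then $x_2\in I$ and $y_2\in J$. This time the
triangle inequality gives $\Delta(x_I,x_2,x_J,y_2)\ge\Delta(p_1,p_2,q_1,q_2)$,
which concludes the proof.
\end{proof}

\section{Oscillatory integrals at infinity}\label{sec:osc}

For $\lambda\in\mathbb R$, let $\Xi(\lambda)$ be the supremum of
\[
\int\Big|\int u(x,y)\,\rho(x,y)^{-2\ii\lambda}\,d\mu(x)\Big|\,d\mu(y)
\]
over the Borel functions $u$ that vanish where $\rho\le c_*/2$ and satisfy
$\|u(x,\cdot)\|_\alpha\le1$ for all $x$. The aim of this section is the
following estimate.

\begin{prop}\label{osc}
We have $\Xi(\lambda)\to0$ as $|\lambda|\to\infty$. If $\kk$ is bounded, then
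$\Xi(\lambda)=O(|\lambda|^{-\epsilon})$ for some $\epsilon>0$.
\end{prop}

We first control the time spent in the cusps. The {\it depth} of a cell $I$ of
generation $i$ is $d((x_I)_{mi},\Ga o)$. By (F2), there is $C_0$ such that
$d(x_{mi},(x_I)_{mi})\le C_0$ for $x\in I$. So the depths of a cell and of a
child differ by at most $m+C_0$.

\begin{lemm}\label{deep}
Given $m$ and $\epsilon>0$, there are $D$ and $\zeta>0$ such that, for all $n$,
the set of points belonging to more than $\epsilon n$ cells of depth $>D$ and
generation $\le2n$ has measure $O(e^{-\zeta n})$. The constant may depend on $m$
and $\epsilon$.
\end{lemm}

\begin{proof}
Constants may depend on $m$ in this proof. Let $D_0=r_0+m+C_0$. Let $I$ be a
cell of generation $i$ and depth at most $D_0$, and pick $\gamma o$ within $D_0$
of $(x_I)_{mi}$. Suppose that $x\in I$ is not parabolic, and that its next
$l\geq1$ cells have depth $>D_0$. Then $[o,x[$ lies in one horoball during
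$[mi,m(i+l)]$. It later leaves this horoball, within $r_0$ of some point
$\gamma go$. We have $x\in\OO(\gamma g,r_0)$, with $g\in\mathscr P_{D_0+C_0}$,
$|g|\ge ml-C$ and $|\gamma g|\ge mi+|g|-C$. By (F3) and \eqref{gap}, these $x$
have measure at most $Ce^{-\epsilon_0ml}\mu(I)$.

Let $l_1,l_2,\dots$ be the gaps between the successive generations at which the
cell of $x$ has depth at most $D_0$, starting from generation $0$. We have shown
that, given the past, $l_k>l$ with probability at most $Ce^{-\epsilon_0ml}$. A
cell of depth $>D$ occurs in a gap of length at least $l_D=(D-D_0)/(m+C_0)$. So
the number to be bounded is at most
$\Sigma=\sum_{k\le2n}l_k\one_{l_k\ge l_D}$. With $\zeta'=\epsilon_0m/2$,
successive conditioning gives
$\int e^{\zeta'\Sigma}d\mu\le(1+Ce^{-\zeta'l_D})^{2n}$. For large $D$, this is
at most $e^{\zeta'\epsilon n/2}$, and Markov's inequality concludes.
\end{proof}

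\begin{proof}[Proof of Proposition \ref{osc}]
{\bf Step 1. Constants and good pairs.} Fix $K\geq1$, and let $t_0,K_1$ be given
by Lemma \ref{rect}. Put $K_2=K_1^2$. Choose $m$ so that
$\theta\le1/(300K_2)$, and put $w_0=e^{-bm}/K_2$. Let $D$ be given by Lemma
\ref{deep} for $\epsilon=1/(40b(b+2))$. By (F3), there is $p_0>0$ such that
$\mu(I')\ge p_0\,\mu(I)$ for every child $I'$ of a cell $I$ of depth at most
$D$. Finally, choose $\eta>0$ such that
\[
\eta\le w_0/4\qquad\text{and}\qquad
\epsilon':=(2\eta/p_0)^{1/2}\le w_0/(200K_2).
\]
For large $|\lambda|$, put $n=\lfloor m^{-1}\ln|\lambda|\rfloor$ and
$j_0=\lfloor n/(4b)\rfloor$.

For $y$ in a cell $J_0$ of generation $j_0$, we replace $u(x,y)$ by
$u(x,x_{J_0})$, at a cost $O(\theta^{\alpha j_0})$. Only the separated pairs
$(I_0,J_0)$ of generation $j_0$ then contribute. Fix one. For a cell
$I\subset I_0$ and $y\in J_0$, let
\[
F_I(y)=\frac1{\mu(I)}\int_Iu(x,x_{J_0})
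\Big(\frac{\rho(x,y)}{\rho(x_I,y)}\Big)^{-2\ii\lambda}d\mu(x).
\]
We have to bound the sum over these pairs of
$\mu(I_0)\int_{J_0}|F_{I_0}|\,d\mu$.

A pair of cells $I\subset I_0$, $J\subset J_0$, of generations in $[j_0,2n]$, is
{\it good} if both have depth at most $D$ and
\[
\omega(I,J)\ge\Omega(I,J)/K_2,\qquad w_0\le|\lambda|\,\Omega(I,J)\le1 .
\]
As $\Omega$ contracts by $\theta$, for given $I$ and $y$ there are at most $b+2$
cells $J\ni y$ with $(I,J)$ good.

\medskip\noindent
{\bf Step 2. Majorants.} For $y\ne y'$ in $J_0$, put
$\dd_I(y,y')=|\lambda|\,\Omega(I,J)$, where $J$ is the smallest cell containing
$y$ and $y'$. For a child $I'$ of $I$, we have $\dd_{I'}\le\theta\,\dd_I$. Put
\[
\pi_{I'}=\frac{\mu(I')}{\mu(I)},\qquad
\psi_{I'}(y)=-2\lambda\ln\frac{\rho(x_{I'},y)}{\rho(x_I,y)},\qquad
G_{I'}=e^{\ii\psi_{I'}}F_{I'} .
\]
Then $F_I=\sum_{I'}\pi_{I'}G_{I'}$ and
$|\psi_{I'}(y)-\psi_{I'}(y')|\le\dd_I(y,y')$.

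By descending induction on the generation of $I$, we construct functions $W_I>0$
on $J_0$ such that $|F_I|\le W_I$ and, whenever $\dd_I(y,y')\le1$,
\begin{equation}\label{ind}
W_I(y')\le e^{\dd_I(y,y')}W_I(y),\qquad
|F_I(y)-F_I(y')|\le2\,\dd_I(y,y')\,W_I(y).
\end{equation}
In generation $2n+1$, we take $W_I=1$. Assume that the children of $I$ have been
treated, and put $W=(\sum\pi_{I'}W_{I'}^2)^{1/2}$. Then $|F_I|\le W$, and if
$\dd=\dd_I(y,y')\le1$,
\begin{equation}\label{ind2}
W(y')\le e^{\theta\dd}\,W(y),\qquad
|F_I(y)-F_I(y')|\le(1+2\theta)\,\dd\,W(y).
\end{equation}

\noindent{\bf Claim.} {\it If $(I,J)$ is good, then $J$ has a child $J^*$ on
which $|F_I|\le(1-\eta)W$.}

\smallskip
Put $w=|\lambda|\,\Omega(I,J)$. Choose a quadruple in $I^2\times J^2$ with
$|\Delta|\ge\omega(I,J)/2$, and let $I_1,I_2,J_1,J_2$ be the children containing
its four points. Moving one point within its child changes $\Delta$ by at most
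$\theta\,\Omega(I,J)$. So for all $y_1\in J_1$ and $y_2\in J_2$, the number
$\vartheta=\lambda\,\Delta(x_{I_1},x_{I_2},y_1,y_2)$ satisfies
\[
w/(4K_2)\le|\vartheta|\le1 .
\]
If the claim fails, we can choose $y_1,y_2$ so that $|F_I|>(1-\eta)W$ at both
points. At each of them,
\[
\sum\pi_{I'}|G_{I'}-F_I|^2+\sum\pi_{I'}\big(W_{I'}^2-|G_{I'}|^2\big)
=W^2-|F_I|^2\le2\eta W^2 .
\]
All terms are nonnegative and $\pi_{I'}\ge p_0$. So $|G_{I'}-F_I|\le\epsilon'W$
and $W_{I'}\le2W$ at both points, for every child $I'$. By \eqref{ind} for
$I_k$, we have $|F_{I_k}(y_2)-F_{I_k}(y_1)|\le4\theta w\,W(y_1)$. Also
$W(y_2)\le2W(y_1)$. Hence for $k=1,2$,
\[
\big|F_I(y_2)-e^{\ii(\psi_{I_k}(y_2)-\psi_{I_k}(y_1))}F_I(y_1)\big|
\le(4\theta w+3\epsilon')\,W(y_1).
\]
The two phases differ by $\vartheta$. Subtracting, we get
\[
\frac{w}{16K_2}\le|e^{\ii\vartheta}-1|\,\frac{|F_I(y_1)|}{W(y_1)}
\le8\theta w+6\epsilon'\le\Big(\frac8{300}+\frac6{200}\Big)\frac w{K_2},
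\]
a contradiction. The claim is proved.

\smallskip
Let $\Sigma_I$ be the union of the cells $J^*$ for all $J$ with $(I,J)$ good,
and put $W_I=(1-\eta\one_{\Sigma_I})W$. Then $|F_I|\le W_I$. If exactly one of
$y,y'$ is in $\Sigma_I$, their smallest common cell contains some $J$ with
$(I,J)$ good. In this case $\dd_I(y,y')\ge w_0$, so that
$(1-\eta)^{-1}\le e^{\dd_I(y,y')/2}$. As $1+2\theta\le2(1-\eta)$, both
inequalities in \eqref{ind} now follow from \eqref{ind2}. This completes the
induction.

\medskip\noindent
{\bf Step 3. Averaging the gains.} Unwinding the induction gives
\[
\mu(I_0)\,W_{I_0}(y)^2=\int_{I_0}\;\prod_{I\ni x}
\big(1-\eta\one_{\Sigma_I}(y)\big)^2\,d\mu(x).
\]
Fix $x$. Let $\mathscr J(x)$ be the set of cells $J$ such that $(I,J)$ is good
for some $I\ni x$. For each such $J$, choose one $I$, and hence one child $J^*$.
Define $\eta'$ by $1-\eta'=(1-\eta)^{2/(b+2)}$. By the last remark of Step 1,
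the product above is at most
$\Pi(y)=\prod_{J\in\mathscr J(x)}(1-\eta'\one_{J^*}(y))$.

Let $N(x,y)$ be the number of $J\in\mathscr J(x)$ containing $y$. We have
$\mu(J^*)\ge p_0\,\mu(J)$. Integrating from the finest generation to the
coarsest, we see that $\Pi(y)\,(1-\eta'p_0)^{-N(x,y)}$ has mean at most $1$ on
$J_0$. Sum over the separated pairs $(I_0,J_0)$ and apply the Cauchy-Schwarz
inequality. We obtain
\begin{equation}\label{XiN}
\Xi(\lambda)\le C\theta^{\alpha j_0}+
\Big((1-\eta'p_0)^{n/(5b)}+(\mu\otimes\mu)\{N<n/(5b)\}\Big)^{1/2},
\end{equation}
where only the $(x,y)$ lying in these separated pairs are considered.

\medskip\noindent
{\bf Step 4. There are many good pairs.} Let $(x,y)$ be as above and
$v=\dot c_{x,y}(0)$. Say that $i\le2n$ is {\it irregular for $x$} if
$\kk(\flow{t_0-mi}v)>K$, and that $j\le2n$ is {\it irregular for $y$} if
$\kk(-\flow{mj-t_0}v)>K$. If $\kk(v')>K$, then $\kk(\flow{-u}v')>K/e$ for all
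$u\in[0,1]$. Moreover, $v$ lies in a fixed compact set, and $\mBM$ is invariant
under the flow and the flip. So each of these events has $\mu\otimes\mu$-measure
at most $C\,\mBM\{\kk>K/e\}$, where $C$ is independent of $K$.

By Markov's inequality and Lemma \ref{deep}, outside a set of measure
\[
C\,\mBM\{\kk>K/e\}+O_K(e^{-\zeta n}),
\]
each of $x$ and $y$ has at most $2\epsilon n$ generations in $[0,2n]$ that are
irregular or whose cell has depth $>D$. We show that $N(x,y)\ge n/(5b)$ for such
a pair.

Put $f(i,j)=-\ln a_v(-mi,mj)$. By \eqref{pinch}, increasing $i$ or $j$ by $1$
increases $f$ by an amount in $[m,bm]$, and $f(0,0)=0$. For $j_0\le j\le2j_0$,
we have $f(j_0,j)\le\frac34mn<\ln(K_1|\lambda|)\le f(2n,j)$. So there is
$i(j)\in[j_0,2n]$ with
\[
0\le f(i(j),j)-\ln(K_1|\lambda|)\le bm .
\]
The map $j\mapsto i(j)$ is at most $(b+1)$-to-one. Hence, for all but
$2\epsilon n(b+2)=n/(20b)$ values of $j$, the generation $i(j)$ for $x$ and the
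generation $j$ for $y$ are both regular, with cells of depth at most $D$. By
Lemma \ref{rect}, these two cells form a good pair. Thus
$N(x,y)\ge n/(4b)-n/(20b)=n/(5b)$.

Equation \eqref{XiN} now gives, for some $\epsilon_K>0$ and with $C$ independent
of $K$,
\[
\Xi(\lambda)\le O_K(|\lambda|^{-\epsilon_K})+C\,\mBM\{\kk>K/e\}^{1/2}.
\]
By Lemma \ref{osel}, the last term tends to $0$ as $K\to\infty$. It vanishes for
large $K$ if $\kk$ is bounded.
\end{proof}

\section{Effective equidistribution of divergent geodesics}\label{sec:proof}

\begin{prop}\label{region}
For every $A>0$, there is $\epsilon_1>0$ with the following property. Let
$\psi(\lambda)=\min\{\epsilon_1,A/\ln(2+|\lambda|)\}$. On the region
\[
\delta-\psi(\Im s)\le\Re s\le\delta+1,
\]
the function $E_e$ has no pole except $\delta$, and $\|E_e(s)\|=O_A(|s|)$ away
from $\delta$. If $\kk$ is bounded, the same holds with $\psi$ a positive
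constant.
\end{prop}

\begin{proof}
By Proposition \ref{mero}, any bounded range of $\lambda=\Im s$ is dealt with by
decreasing $\epsilon_1$. So let $s\in\mathscr S$ with $|\lambda|$ large. We take
$R=\frac2\alpha\ln|\lambda|$, and put
\[
\Lambda=\max\{1,e^{(\delta-\Re s)R}\},\qquad
\xi=\max\{\Xi(\lambda),|\lambda|^{-1}\},\qquad l=\ln(1/\xi)\in[1,R].
\]
Let $\epsilon_2=\frac12\min\{1,\epsilon_0\}$. For the norm
$\|\phi\|_*=\|\phi\|_\infty+|\lambda|^{-1}[\phi]_\alpha$, Equation \eqref{LY}
gives
\begin{equation}\label{LY2}
\|\LL_s\phi\|_*\le C\Lambda\big(\|\phi\|_\infty+|\lambda|^{-2}\|\phi\|_*\big).
\end{equation}

Let $G'=\{g\in G_R:|g|\le R+l\}$. By \eqref{tail}, the terms outside $G'$
contribute $O(\Lambda\xi^{\epsilon_2}\|\phi\|_\infty)$ to $\LL_s\phi$. For
$g\in G'$, we have $e^{-|g|\Re s}\le\Lambda^2e^{-\delta|g|}$. The shadows
$\OO_g$, for $g\in G'$, have diameter $O(e^{-R})$, measure
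$\asymp e^{-\delta|g|}$ and overlap $O(l)$. The same holds for the shadows
$\OO_{g^{-1}}$. If $q_g(y)\ne0$, then $gy\in\OO_g$. Comparing $|\phi(gy)|$ with
the mean of $|\phi|$ on $\OO_g$ gives
\begin{equation}\label{L1}
\|\LL_s\phi\|_\infty\le C\Lambda^2\big(l\,\mu(|\phi|)+\xi^{\epsilon_2}\|\phi\|_*\big).
\end{equation}

Next, write $\LL_s\phi(y)=\sum_gu_g(y)\,\rho(g^{-1}o,y)^{-2\ii\lambda}$, where
\[
u_g(y)=e^{-s|g|}\rho(g^{-1}o,y)^{-2\Re s}q_g(y)\,\phi(gy).
\]
We have $\|u_g\|_\alpha\le Ce^{-|g|\Re s}\|\phi\|_*$. For $x\in\OO_{g^{-1}}$, we
have $|\rho(x,y)-\rho(g^{-1}o,y)|\le Ce^{-R}\le C|\lambda|^{-2}$. So, up to an
error $O(\Lambda|\lambda|^{-1}\|\phi\|_*)$, the sum over $G'$ equals
\[
\int u(x,y)\,\rho(x,y)^{-2\ii\lambda}d\mu(x),\qquad\text{where}\quad
u(x,y)=\sum_{g\in G'}\frac{\one_{\OO_{g^{-1}}}(x)}{\mu(\OO_{g^{-1}})}\,u_g(y).
\]
This function $u$ vanishes where $\rho\le c_*/2$, and
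$\|u(x,\cdot)\|_\alpha\le Cl\Lambda^2\|\phi\|_*$. By the definition of $\Xi$,
\begin{equation}\label{L2}
\mu(|\LL_s\phi|)\le C\Lambda^2\xi^{\epsilon_2}\|\phi\|_* .
\end{equation}
Applying \eqref{LY2}, \eqref{L1} and \eqref{L2} in turn, we get
\[
\|\LL_s^3\|_*\le C\Lambda^5\,\xi^{\epsilon_2}\ln(1/\xi).
\]

If $\Re s\ge\delta-A/\ln|\lambda|$, then $\Lambda\le e^{2A/\alpha}$. By
Proposition \ref{osc}, we then have $\|\LL_s^3\|_*\le\frac12$ for large
$|\lambda|$. If $\kk$ is bounded, then $\xi=O(|\lambda|^{-\epsilon})$. So the
same bound holds for $\Re s\ge\delta-\epsilon_1$ with $\epsilon_1$ small, and we
may also assume that $\Lambda\le|\lambda|^{1/4}$. In both cases, $1-\LL_s$ has
an inverse of norm $O(\Lambda^2)$. By \eqref{equi}, the form $P_e(s)$ has norm
$O(R\Lambda)$. By \eqref{renew}, $E_e$ is holomorphic near $s$, with
$\|E_e(s)\|=O(R\Lambda^3)=O_A(|s|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
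{\bf Step 1. Assertions (1), (2) and (3).} By linearity, we may assume that
$\Phi\ge0$ and $\|\Phi\|_\beta\le1$. By Lemma \ref{fact} and Proposition
\ref{region}, the function $\Z(s,\Phi)$ is holomorphic on the region of
Proposition \ref{region} except at $\delta$, and it is $O(|s|^3)$ away from
$\delta$. By Proposition \ref{mero} and the formula for $\mBM$,
\[
\Z(s,\Phi)=\frac{\|\sigma_\T\|\,\mBM(\Phi)}{\|\mBM\|^2\,(s-\delta)^2}
+\frac{\Res_\delta\Z(\cdot,\Phi)}{s-\delta}+O(1)
\]
near $\delta$, with bounded coefficients.

Let $\mathscr N(T)$ be the sum of the $\Leb_\ell(\Phi)$ over
$\tau(\ell)\le T$, a nondecreasing function of $T$. Fix a smooth probability
density $\chi$ on $[-1,1]$, and let $\check\chi(s)=\int\chi(u)e^{-su}du$. For
$0<\varepsilon\leq1$, put
$\mathscr N_\varepsilon(T)=\int\mathscr N(T-\varepsilon u)\chi(u)\,du$. Then
$\mathscr N_\varepsilon(T-\varepsilon)\le\mathscr N(T)\le
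\mathscr N_\varepsilon(T+\varepsilon)$, and
\[
\mathscr N_\varepsilon(T)=\frac1{2\pi\ii}\int_{\Re s=\delta+1}
\Z(s,\Phi)\,\check\chi(\varepsilon s)\,e^{sT}\,\frac{ds}s .
\]
As $\check\chi(\varepsilon s)=O(|\varepsilon s|^{-4})$, we may move the contour
to $\Re s=\delta-\psi(\Im s)$. The factor $\check\chi(\varepsilon s)$ and the
shift of $T$ by $\pm\varepsilon$ change the residue at $\delta$ by
$O(\varepsilon Te^{\delta T})$. Hence
\[
\mathscr N(T)=\Res_\delta\frac{\Z(s,\Phi)\,e^{sT}}s
+O\Big(\varepsilon Te^{\delta T}+\varepsilon^{-4}e^{\delta T}
\int\frac{e^{-T\psi(\lambda)}}{(1+|\lambda|)^2}\,d\lambda\Big).
\]

Since $u/2+AT/u\ge\sqrt{AT}$ for $u=\ln(2+|\lambda|)$, the last integral is
$O_A(e^{-\sqrt{AT}})$. With $\varepsilon=e^{-\sqrt{AT}/5}$, the error is
$O_A(Te^{\delta T-\sqrt{AT}/5})$, and $A$ is arbitrary. Computing the residue
gives (1), with
\[
\Theta_\T(\Phi)=\frac{\|\mBM\|}{\|\sigma_\T\|}\Res_\delta\Z(\cdot,\Phi)
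-\frac{\mBM(\Phi)}{\delta\,\|\mBM\|}.
\]
The expansion in (1) determines $\Theta_\T(\Phi)$. So this form does not depend
on $\beta$, and it is flow-invariant because each $\Leb_\ell$ is.

The same argument applies to $\Z(s)$. By \eqref{skin}, it has a simple pole at
$\delta$ with residue $\|\sigma_\T\|/\|\mBM\|$, which gives (2). In the cases of
(3), Lemma \ref{osel} allows us to take $\psi$ constant, and we choose
$\varepsilon=e^{-\psi T/5}$.

\medskip\noindent
{\bf Step 2. Assertion (4).} Let $e$ be the first end of some element of $\T$,
and let $x_0\in\Par_e$. Put $\phi_k=\max\{0,1-e^k\rho(x_0,\cdot)\}$. The
distance from $go$ to $[o,x_0[$ tends to infinity with $|g|$. So we can fix $R$
such that $\rho(go,x_0)\ge e^{r_0+2-|g|}$ whenever $|g|\ge R$. Then
$p_\infty(x_0)=1$, and $p_g\phi_k\equiv0$ unless $|g|\ge k$. For $|g|\ge k$, the
function $q_g\cdot(\phi_k\circ g)$ is $O(1)$-Lipschitz by \eqref{conf}. So
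\eqref{tail} gives $\|\LL_s(\phi_kG)\|_\alpha\to0$ as $k\to\infty$, uniformly
for $G$ bounded in $C^\alpha$ and $s$ on a small circle around $\delta$. By
\eqref{renew}, with the same uniformity,
\[
\langle E_{e_-}(s),\phi_kG\rangle\longrightarrow
\begin{cases}e^{-s\hgt(x_0)}\,G(x_0)&\text{if }e_-=e,\\
0&\text{otherwise.}\end{cases}
\]

Let $\widetilde\Phi\ge0$ be a compactly supported Lipschitz function on $T^1X$,
positive at some vector with negative endpoint $x_0$. The negative endpoint map
$v\mapsto v_-$ is locally H\"older. So
$v\mapsto\phi_k(v_-)\widetilde\Phi(v)$ is $\beta$-H\"older for some fixed
$\beta$, and the sum of its translates defines a function $\Phi_k$ on $T^1M$. As
$\mu$ has no atom, $\mBM(\Phi_k)\to0$. By Lemma \ref{fact}, uniformly on the
circle,
\[
\Z(s,\Phi_k)\longrightarrow e^{-s\hgt(x_0)}\sum_{e_+:\,(e,e_+)\in\T}
\big\langle E_{e_+}(s),\,\widehat\Phi(x_0,\cdot)\,\rho(x_0,\cdot)^{-2s}\big\rangle .
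\]
The limit has a positive residue at $\delta$, by Proposition \ref{mero} and
since $\mu$ has full support. Hence $\Theta_\T(\Phi_k)$ has a positive limit
while $\mBM(\Phi_k)$ tends to $0$. This proves (4).
\end{proof}

\end{document}
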